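\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sX}{\mathsf X}
\newcommand{\hM}{\widehat M}
\newcommand{\hX}{\widehat X}
\newcommand{\hG}{\widehat G}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{The mutual information of a multiple antenna channel with an
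arbitrary Doppler spectrum: an error bound of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a time and frequency selective Ricean channel with $T$ transmit and
$N$ receive antennas. Hachem, Moustakas and Pastur gave a deterministic
equivalent of its mutual information, with an error $o(N)$, assuming that
$N$ and $T$ are comparable, that the time correlations are uniformly summable
and that the deterministic part is bounded. We remove these assumptions and
show that the error is at most $C(1+\rho)^{25}\kappa^2/n$. Here $n=\max(N,T)$,
$\rho$ is the signal to noise ratio of the scattered part, $C$ is an absolute
constant, and $\kappa\le1$ is an explicit parameter that reflects the spread
in delay and in Doppler. Every Doppler spectrum is allowed, including that of
Jakes, and the order $\kappa^2/n$ is attained. We also prove the bound
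$Cn^{5/6}\sqrt{\log 2n}\,\log(2+\rho)$, and we show that the factor
$\log\rho$ cannot be avoided for any number of antennas.
\end{abstract}

\section{Introduction and problem statement}

Since Telatar's work \cite{tel}, the mutual information of a multiple antenna
link has commonly been evaluated through a random matrix approximation. We
study the accuracy of this approximation for a channel that has memory, varies
in time and has a deterministic (Ricean) part.

With $T$ transmit and $N$ receive antennas, the output at time $k$ is
\[
Y(k)=\sum_{\ell=-L}^{L}H(k,k-\ell)S(k-\ell)+V(k),
\qquad H(k,k-\ell)=A(\ell)+X_\ell(k).
\]
The input $S$ and the noise $V$ are standard complex Gaussian white processes,
the $N\times T$ matrices $A(\ell)$ are deterministic, and the $X_\ell$ are
centered stationary processes. Input, noise and channel are independent, and
the receiver knows the channel. Let $H^J$ be made of the block rows
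$1,\dots,J$ of the band matrix $H=[H(k,l)]_{k,l\in\ZZ}$. The mutual information
per channel use is
\begin{equation}\label{defI}
I=\lim_{J\to\infty}\frac1J\,\EE\log\det(1+H^JH^{J*}).
\end{equation}

Hachem, Moustakas and Pastur \cite{hmp} treated $H$ as an ergodic operator.
They defined a number $\cI$ through a pair of integral equations and proved
that $I-N\cI=o(N)$ \cite[Th.~2.4]{hmp}. They assumed that $N/T$ and the
scattered power are bounded above and below, that $\sum_\ell\|A(\ell)\|$ is
bounded, and that the taps share a time correlation function $\gamma$ with
$\sum_k|\gamma(k)|$ bounded. The last condition excludes the standard Jakes
model, as well as coherence times that grow with the array, and they expected
that new tools would be needed to relax it.

We prove two inequalities that need none of these conditions. With
$n=\max(N,T)$, and with $\rho$ and $\kappa\le 1$ as defined in
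Section~\ref{results},
\[
|I-N\cI|\le C(1+\rho)^{25}\,\frac{\kappa^2}{n}
\qquad\text{and}\qquad
|I-N\cI|\le C\,n^{5/6}\sqrt{\log 2n}\,\log(2+\rho).
\]
The first replaces $o(N)$ by the optimal order $1/n$, and it also covers long
delay spreads with a fixed number of antennas. The second is useful at very
high Signal to Noise Ratio (SNR). One might hope for a bound that does not
depend on the SNR at all. We show that there is none.

For time invariant channels with bounded parameters, errors of order $1/N$
are classical \cite{hklnp,dumont,dupuy}; see \cite{zhuang} for recent rates
for centered matrices with a general bounded covariance. The large dimensional
limit of ergodic operators goes back to \cite{kp}. The regime $L\to\infty$ is
suggested in \cite{hmp}, and convergence in this regime is proved in
\cite{hhs} for centered channels that are independent in time. The closest
general tool is the resolvent comparison of Bandeira, Boedihardjo and van
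Handel \cite[Th.~2.8]{bbvh}. It needs no condition on the mean, and its error
is proportional to the norm of the covariance matrix of the entries. For our
channel at fixed $\rho$, this corresponds to an error on $I$ proportional to
the supremum of the Doppler densities of the taps. That quantity does not decay
with $n$, and it is infinite for the Jakes model. For polynomials in GUE
matrices, expansions in $1/N^2$ that allow coefficients of any dimension are
obtained in \cite{parraud,cgv}. Those coefficients act on a tensor factor
separate from that of the random matrices, whereas $A$ acts jointly on time and
on the antennas. For general coefficients acting on both factors, the error
depends on their dimension \cite{cy}.

Our proof expands the resolvent around its deterministic equivalent, with the
self-energy subtracted. Renormalized expansions, the collapsing of ladders and
the gain from crossings are known techniques; we borrow these ideas from
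\cite{esy,fs,ek}. What is specific to this paper is a bound on each diagram that is
uniform in the Doppler spectrum and in $A$, and that allows a frequency
dependent noise level. A self-consistent choice of this noise level then gives
the high SNR estimate.

The results are stated in Section~\ref{results} and illustrated in
Section~\ref{examples}. Section~\ref{operators} sets up the operator
framework. The upper bounds are proved in Section~\ref{upper}. The lower bounds
and the non-Gaussian extension are proved in Section~\ref{lower}.

\section{Assumptions and the results}\label{results}

We write $\TT=\RR/\ZZ$ and $\ee(x)=\exp(2\imath\pi x)$. Identity operators are
denoted by $1$. The letters $C$ and $c$ stand for positive absolute constants.

The integers $N,T\ge1$ and $L\ge0$ and the matrices $A(\ell)$ are arbitrary.
Our only assumption is that the entries $X_{\ell,p,q}$ of the $X_\ell$ are
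independent, centered, circularly symmetric stationary Gaussian processes with
\begin{equation}\label{cov}
\EE\,X_{\ell,p,q}(k)\overline{X_{\ell,p,q}(0)}
=\frac1T\int_\TT\ee(-kf)\,\nu_\ell(df).
\end{equation}
The Doppler spectra $\nu_\ell$ are any finite positive measures, not all zero.
They may be singular and may differ from tap to tap. Atoms are allowed, so the
channel need not be ergodic. Put
\[
\nu=\sum_\ell\nu_\ell,\qquad \sigma^2=\nu(\TT),\qquad
n=\max(N,T),\qquad \rho=\sigma^2n/T .
\]
Write $\nu_\ell(df)=p_\ell(f)\nu(df)$, where $(p_\ell(f))_\ell$ is a
probability vector for each $f$, and define
\[
\psi(u)=\sup_f\Bigl|\sum_\ell p_\ell(f)\ee(\ell u)\Bigr|,\quad
\chi(u)=\max_v\psi(v)\psi(u+v),\quad
\kappa=\max_u\frac1{\sigma^2}\int\chi(u+f)\,\nu(df).
\]
The functions $\psi\le\chi\le1$ are even and continuous, and $0<\kappa\le1$.
The model of \cite{hmp} is the case where the $p_\ell$ do not depend on $f$ and
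$\nu$ has summable Fourier coefficients.

Let $Q(z)=(HH^*-z)^{-1}$, with $N\times N$ blocks $Q(k,l)(z)$. The density of
states is the probability measure $\mu$ with Stieltjes transform
$\bs m(z)=N^{-1}\EE\Tr Q(0,0)(z)$. The first two statements adapt the
definitions of \cite{hmp} to our setting.

\begin{proposition}\label{ids}
The limit \eqref{defI} exists, and $I=N\int\log(1+\lambda)\,\mu(d\lambda)$.
\end{proposition}

Let $\bs A(f)=\sum_\ell\ee(\ell f)A(\ell)$. Given functions
$\varphi,\tilde\varphi$ on $\TT$, set
\[
\alpha(f)=1+\int\varphi(f+u)\,\nu(du),\qquad
\tilde\alpha(f)=1+\int\tilde\varphi(f-u)\,\nu(du).
\]

\begin{proposition}\label{deteq}
Let $z=-\zeta^2$ with $\Re\zeta>0$. The system
\[
\varphi=\frac1T\Tr\Bigl(-z\tilde\alpha+\frac{\bs A\bs A^*}{\alpha}\Bigr)^{-1},
\qquad
\tilde\varphi=\frac1T\Tr\Bigl(-z\alpha+\frac{\bs A^*\bs A}{\tilde\alpha}\Bigr)^{-1}
\]
has a unique continuous solution with $\Re(\zeta\varphi)\ge0$ and
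$\Re(\zeta\tilde\varphi)\ge0$. It is positive if $z<0$.
\end{proposition}

As in \cite{hmp}, put $\bs p(z)=(T/N)\int\varphi(f)\,df$ and, using the
solution at $z=-1$,
\begin{equation}\label{defcI}
N\cI=\int_\TT\Bigl[\log\det\Bigl(\tilde\alpha+\frac{\bs A\bs A^*}{\alpha}\Bigr)
+T\log\alpha-T\varphi\,(\tilde\alpha-1)\Bigr]df .
\end{equation}

\begin{theorem}\label{st}
For $z=-\zeta^2$ with $\eta=\Re\zeta>0$,
\[
|\bs m(z)-\bs p(z)|\le\frac{C}{|\zeta|\eta}
\Bigl(1+\frac{\rho}{\eta^2}\Bigr)^{25}\frac{\kappa^2}{nN}.
\]
\end{theorem}

The next two theorems are our main results.

\begin{theorem}\label{main}
For every channel as above, $|I-N\cI|\le C(1+\rho)^{25}\kappa^2/n$.
\end{theorem}

\begin{theorem}\label{snr}
For every channel as above,
$|I-N\cI|\le Cn^{5/6}\sqrt{\log 2n}\,\log(2+\rho)$.
\end{theorem}

Neither the factor $\kappa^2/n$ nor the factor $\log(2+\rho)$ can be improved.

\begin{theorem}\label{sharp}
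Let $N=T=n$.
\begin{itemize}
\item[i)] Let $A=0$ and $\nu_\ell(df)=\rho\,p_\ell\,df$ with
$p_\ell=(L+1-|\ell|)/(L+1)^2$. If $\rho\le c$ and $n(L+1)\ge C$, then
$I-N\cI\ge c\rho^3\kappa^2/n$.
\item[ii)] For every $n$ and every $\rho\ge2n$, there is a channel with a
single random tap, whose covariance function has finite support, such that
$|I-N\cI|\ge\frac1{16}\log(\rho/n)-1$.
\end{itemize}
\end{theorem}

In particular, $I-N\cI=o(n)$ uniformly over all channels with
$\rho\le\exp(n^{1/7})$, and this fails for $\rho=\exp(n)$. We do not know the
best exponents. The exponent $25$ has not been optimized, and by
\emph{ii)} it cannot be less than $1$. Whether $|I-N\cI|\le C\log(2+\rho)$
always holds is left open.

Finally, the Gaussian assumption can be dropped without any mixing condition.

\begin{proposition}\label{nongauss}
Assume only that the processes $X_{\ell,p,q}$ are independent, strictly
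stationary and centered, and that they satisfy \eqref{cov} and
$\EE X_{\ell,p,q}(k)X_{\ell,p,q}(0)=0$ for all $k$. Then Theorems~\ref{main}
and~\ref{snr} hold with the additional term
$C\sum_{\ell,p,q}\EE|X_{\ell,p,q}(0)|^r$, where $r=3$. One can take $r=4$ if
each process has the same law as its opposite.
\end{proposition}

When the standardized moments are bounded, the additional term is
$O(\rho^{3/2}\sqrt n)$ for $r=3$ and $O(\rho^2)$ for $r=4$.

\section{Examples}\label{examples}

Since $\kappa\le1$, the error at fixed $\rho$ is always $O(1/n)$. To see what
$\kappa$ adds, suppose that $(p_\ell)$ is unimodal and independent of $f$, and
let $p_*=\max_\ell p_\ell$. Let $|u|$ be the distance from $u$ to $\ZZ$.
Summation by parts gives $\psi(u)\le p_*/(2|u|)$. One of $|v|$ and $|u+v|$ is
at least $|u|/2$, so
\[
\chi(u)\le\min(1,p_*/|u|).
\]
For the flat profile $p_*=1/(2L+1)$, with $L\ge2$ and $\rho$ fixed, we obtain
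the following.
\begin{itemize}
\item If the density of $\nu/\sigma^2$ is at most $\bs g$, as in \cite{hmp},
then $\kappa\le C\bs g\log L/L$. The error is
$O\bigl(\bs g^2\log^2L/(nL^2)\bigr)$.
\item The Jakes density $\pi^{-1}(f_d^2-f^2)^{-1/2}$, $|f|<f_d\le1/2$, gives
mass at most $C\sqrt{t/f_d}$ to any arc of length $t$. A dyadic decomposition
yields $\kappa\le C/\sqrt{Lf_d}$. The error is
$O\bigl(1/(n(1+Lf_d))\bigr)$, uniformly in $f_d$.
\item If $\nu$ is any fixed measure without atoms, then $\kappa\to0$ as
$L\to\infty$. The approximation then becomes exact even for $N=T=1$.
\end{itemize}

\section{Stationary operators. Proofs of Propositions~\ref{ids}
and~\ref{deteq}}\label{operators}

We work on $l^2(\ZZ;\CC^{N+T})$ with the self-adjoint operator
\[
\sH=\begin{bmatrix}0&H\\H^*&0\end{bmatrix}=\sA+\sX ,
\]
where $\sA$ is its deterministic part. A random operator is covariant if
shifting the underlying processes in time conjugates it by the shift of $l^2$
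\cite{pf}. The uniformly bounded covariant operators form a von Neumann algebra
with the finite trace
\[
\tau(B)=\EE\Tr B(0,0),\qquad \tau(1)\le2n.
\]
This uses stationarity only. We use the norms $\|B\|_p=\tau(|B|^p)^{1/p}$ and
H\"older's inequality \cite{fk86}. The operator $\sX$ has finite norms of all
orders $p<\infty$, and $\|\sX\|_2^2=2N\sigma^2\le2n\rho$.

A convolution operator $[B(k-l)]$ is identified with its symbol
$B(x)=\sum_k\ee(kx)B(k)$. The blocks of the symbol in $\CC^N\oplus\CC^T$ are
written $B^{t,t'}(x)$, with $t,t'\in\{1,2\}$. A \emph{weight} is a continuous
function $Z$ on $\TT\times\{1,2\}$, identified with the symbol
$\diag(Z(x,1)1_N,Z(x,2)1_T)$. If $\Re Z>0$, then $G=(Z+\imath\sH)^{-1}$
satisfies $\|(\Re Z)^{1/2}G(\Re Z)^{1/2}\|\le1$.

For $Z>0$, consider the logarithm of the Fuglede--Kadison determinant
\cite{fk52},
\[
F(Z,\sH)=\tau\log|Z+\imath\sH|
=\tau\log Z+\tfrac12\tau\log\bigl(1+(Z^{-1/2}\sH Z^{-1/2})^2\bigr).
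\]
Note that $F(1,\sH)=N\int\log(1+\lambda)\mu(d\lambda)$. As for matrices,
\begin{equation}\label{dF}
dF=\Re\,\tau\bigl((dZ+\imath\,d\sH)G\bigr).
\end{equation}
This holds for bounded operators, and it extends in integrated form to
$\|\sH\|_2<\infty$ by truncation. In particular, for a constant $\zeta>0$,
\begin{equation}\label{lip}
|F(\zeta,\sH)-F(\zeta,\sH')|\le\zeta^{-1}\sqrt{2n}\,\|\sH-\sH'\|_2 .
\end{equation}

\subsection*{Proof of Proposition~\ref{ids}}
Cut $\ZZ$ into intervals of length $J$, with an independent uniform offset.
Let $\sH'$ be obtained by erasing the entries that join different intervals.
It is covariant, $\|\sH-\sH'\|_2^2\le(L/J)\|\sH\|_2^2$, and
$F(1,\sH')=J^{-1}\EE\log\det(1+BB^*)$ with $B=[H(k,l)]_{1\le k,l\le J}$.
Apply \eqref{lip}, and use its matrix version to compare $B$ with $H^J$. This
gives
\begin{equation}\label{window}
\bigl|J^{-1}\EE\log\det(1+H^JH^{J*})-F(1,\sH)\bigr|
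\le C\sqrt{nL/J}\,\|\sH\|_2 ,
\end{equation}
hence $I=F(1,\sH)$. The Gaussian assumption was not used. \qed

\subsection*{Proof of Proposition~\ref{deteq}}
For a continuous symbol $B$ and a weight $v$, define the weights
$(\tr B)(x,t)=n^{-1}\Tr B^{t,t}(x)$ and
\[
(Pv)(x,1)=\frac nT\int v(x-f,2)\,\nu(df),\qquad
(Pv)(x,2)=\frac nT\int v(x+f,1)\,\nu(df).
\]
The operator $P$ preserves positivity, satisfies $P1=\rho$, and is symmetric
for $\langle u,v\rangle=\sum_t\int u(x,t)v(x,t)\,dx$. By \eqref{cov},
\begin{equation}\label{XBX}
\EE[\sX B\sX]=P\tr B .
\end{equation}

We use the following result of Helton, Rashidi Far and Speicher
\cite[Th.~2.1]{hrs}. In a unital $C^*$-algebra, let $\mathcal A_+$ be the set
of elements whose real part is positive and invertible. If $V\in\mathcal A_+$
and $\mathcal S$ is a bounded linear map that preserves $\mathcal A_+$, then
$W\mapsto(V+\mathcal S[W])^{-1}$ has exactly one fixed point in
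$\mathcal A_+$, and its iterates converge to it from any point of
$\mathcal A_+$.

In the algebra of continuous symbols, this gives for every weight $Z$ with
$\Re Z>0$ a unique $M\in\mathcal A_+$ such that
\begin{equation}\label{mde}
M=(Z+\Sigma+\imath\sA)^{-1},\qquad \Sigma=P\tr M .
\end{equation}
If $Z>0$, the iterates started at $1$ have positive diagonal blocks by Schur's
formula, so $\tr M$ and $\Sigma$ are real and positive. For $Z=\zeta$, Schur's
formula shows that \eqref{mde} is equivalent to the system of
Proposition~\ref{deteq}, with $\Tr M^{1,1}=T\zeta\varphi$,
$\Tr M^{2,2}=T\zeta\tilde\varphi$ and
$Z+\Sigma=\zeta\diag(\tilde\alpha1_N,\alpha1_T)$. \qed

\medskip
For $Z>0$, define
\[
\cF(Z)=F(Z+\Sigma,\sA)-\tfrac12\tau(\Sigma M).
\]
The same identification shows that $\cF(1)=N\cI$.

\section{Proofs of Theorems~\ref{st}, \ref{main} and~\ref{snr}}\label{upper}

\subsection{An estimate for general weights}

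Fix a weight $Z$ with $\Re Z>0$, let $M$ and $\Sigma$ solve \eqref{mde}, and
put $d=\Re(Z+\Sigma)$. Let $\Lambda>0$ and $\beta\in(0,1]$ be numbers such
that
\begin{equation}\label{adm}
P(1/d)\le\Lambda\,\Re Z,\qquad
P\bigl(\chi(\cdot-u)/d\bigr)\le\beta\Lambda\,d\quad\text{for all }u\in\TT.
\end{equation}
The first inequality implies the second with $\beta=1$. For $Z=\zeta$ we have
$d\ge\eta=\Re\zeta$, so we may take $\Lambda=\rho/\eta^2$ and $\beta=\kappa$.
Set
\[
\Theta=1+\Lambda,\qquad\theta=\Lambda/\Theta,\qquad\eps=\beta^{1/6}n^{-1/3}.
\]
All three theorems will follow from the next statement.

\begin{proposition}\label{key}
Assume \eqref{adm} and
\begin{equation}\label{small}
240\,\Theta^2\eps\log(e/\eps)\le1 ,
\end{equation}
and let $\mathcal E=\min(\Theta^{23}\beta^2/n,\ n/\Theta)$. Then
$|\tau(B(G-M))|\le C\mathcal E$ for every weight $B$ with $|B|\le d$. If $Z>0$,
then also $|F(Z,\sH)-\cF(Z)|\le C\mathcal E$.
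\end{proposition}

\subsection{The expansion of the resolvent}

Put $\hM=d^{1/2}Md^{1/2}$, $\hX=d^{-1/2}\sX d^{-1/2}$ and $\hS=\Sigma/d$. The
real part of $\hM^{-1}$ is $1$, whatever $A$ is. Hence $\|\hM\|\le1$ and
\begin{equation}\label{ward}
\hM\hM^*=\hM^*\hM=\Re\hM .
\end{equation}
It follows that $|\tr M|\le1/d$, so that $|\Sigma|\le\Lambda\Re Z$ by
\eqref{adm}. Therefore
\begin{equation}\label{basic}
d\le\Theta\,\Re Z,\qquad|\hS|\le\Lambda,\qquad0\le\Re\hS\le\theta,\qquad
\|\hX\|_2^2\le2n\Lambda ,
\end{equation}
where the last bound uses \eqref{XBX}.

For $s\in[0,1]$, let
$G_s=(Z+(1-s)\Sigma+\imath\sA+\imath\sqrt s\,\sX)^{-1}$, so that $G_0=M$ and
$G_1=G$. The operator $\hG_s=d^{1/2}G_sd^{1/2}$ has norm at most $\Theta$, and
its inverse is $\hM^{-1}-s\hS+\imath\sqrt s\hX$. Define
\begin{equation}\label{rec}
U_{-1}=0,\qquad U_0=1,\qquad U_k=-\imath\hX\hM U_{k-1}+\hS\hM U_{k-2}.
\end{equation}
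Multiplying on the left by $\hG_s^{-1}$ and telescoping, one checks that
\begin{equation}\label{expand}
\hG_s=\sum_{k=0}^{K-1}s^{k/2}\hM U_k+R_s,\qquad
R_s=\hG_s\bigl(s^{K/2}U_K+s^{(K+1)/2}\hS\hM U_{K-1}\bigr).
\end{equation}

Unfolding \eqref{rec}, we see that $U_k$ is the sum of the words obtained from
$(-\imath\hX\hM)^k$ by replacing some disjoint subwords
$(-\imath\hX)\hM(-\imath\hX)$ by $\hS$. By \eqref{XBX}, $\hS$ is minus the
expectation of such a subword. Inclusion--exclusion then gives the following
rule. \emph{In Wick's formula, $U_k$ may be replaced by $(-\imath\hX\hM)^k$,
provided that the pairings that join two consecutive factors $\hX$ of this word
are omitted.}

\subsection{Bounds on the diagrams}

Consider a word $C_0\hX C_1\hX\cdots C_{2k-1}\hX$, where the $C_j$ are
continuous symbols. The $j$th factor $\hX$ is at \emph{position} $j$, and $C_j$
is at \emph{corner} $j$. Indices are taken modulo $2k$. Corner $0$ and
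$\delta\in\{0,1\}$ other corners are \emph{marked}. We assume that
$\|C_j\|\le1$ at the marked corners and that $C_j\in\{\hM,\hM^*\}$ elsewhere.

A pairing $\Pi$ of the positions is \emph{admissible} if it joins $j$ to $j+1$
only when corner $j$ is marked. Its pairs $(a,b)$, $a<b$, are called chords,
opened at $a$ and closed at $b$. Its \emph{faces} are the cycles of the
permutation $j\mapsto\Pi(j+1)$ of the corners, and $\mathsf f$ is their number.
A \emph{rung} is a face made of exactly two corners, both unmarked. These are
the corners $a$ and $b-1$ lying between two chords $(a,b)$ and $(a+1,b-1)$. A
\emph{ladder} is a maximal family of chords linked by rungs, possibly a single
chord. We let $m$ be the number of ladders.

We now compute the contribution $\val(\Pi)$ of $\Pi$ to the trace $\tau$ of the
word. Label each chord $c$ with a frequency $f_c$ and an orientation, which
says which end carries the block $X$ of $\sX$ and which carries $X^*$. Put
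$t_j=1$ if position $j$ carries $X$, put $t_j=2$ otherwise, and let
$\bar t=3-t$. Given $x_0\in\TT$, set
\[
x_j=x_{j-1}+(-1)^{t_j}f_c\quad(j\in c),\qquad
q_j=\frac1{d(x_{j-1},t_j)\,d(x_j,\bar t_j)} .
\]
Then $x_{2k}=x_0$. For $c=(a,b)$, set
\begin{equation}\label{Delta}
\Delta_c=x_{b-1}-x_a=x_b-x_{a-1}.
\end{equation}
Let $\mathsf m$ be the product of $dx_0$, of the counting measure on the
orientations, and of the measures $(n/T)\nu(df_c)$. Then
\begin{equation}\label{val}
\val(\Pi)=n^{-k}\int\prod_c\omega_c\ \prod_{j=1}^{2k}q_j^{1/2}
\prod_{\text{faces}}\Tr\Bigl(\prod_{j\in\text{face}}
C_j^{\bar t_j,t_{j+1}}(x_j)\Bigr)\,d\mathsf m ,
\end{equation}
where the matrices are multiplied in cyclic order and
$\omega_c=\sum_\ell p_\ell(f_c)\ee(\pm\ell\Delta_c)$. In particular
$|\omega_c|\le\psi(\Delta_c)$.

To prove \eqref{val}, let $(V_{\ell,f}v)(k)=\ee(-kf)v(k-\ell)$. By
\eqref{cov}, contracting $X$ with $X^*$ identifies their antenna indices and
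replaces them by $V_{\ell,f}$ and $V_{\ell,f}^*$, summed over $\ell$ and
integrated against $T^{-1}\nu_\ell(df)$. The antenna indices produce one trace
per face. The operator $V_{\ell,f}$ sends the plane wave $k\mapsto\ee(-kx)$ to
$\ee(\ell x)$ times the plane wave of frequency $x+f$. This produces the
frequencies $x_j$ and the phases $\ee(\pm\ell\Delta_c)$. The resulting operator
is a convolution, and its $(0,0)$ entry is the integral of its symbol over
$x_0$. The computation is finite for trigonometric polynomial symbols, and it
extends to continuous ones by uniform approximation.

The following combinatorial lemma is proved in Appendix~\ref{anx}.

\begin{lemma}\label{comb}
Let $\Pi$ be admissible. Then $\mathsf f-k\le1-(m+1-2\delta)/3$. Moreover,
there is a set $\mathcal H$ of $h\ge(m+1-3\delta)/6$ ladders such that, for all
labels,
\[
\prod_c\psi(\Delta_c)\le\prod_{\lambda\in\mathcal H}
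\chi\bigl(x_{a(\lambda)}-u_\lambda\bigr).
\]
Here $a(\lambda)$ is the last opening position of $\lambda$, and $u_\lambda$
depends only on $x_0$ and on the labels of the ladders opened before $\lambda$.
If $\delta=0$, then in addition $\mathsf f-k\le-1$ and $h\ge2$.
\end{lemma}

\begin{lemma}\label{diag}
For admissible $\Pi$, we have
$|\val(\Pi)|\le n\theta^k(2\Theta)^m\eps^{m+1-3\delta}$. If $\delta=0$, we also
have $|\val(\Pi)|\le\theta^k(2\Theta)^m\beta^2/n$.
\end{lemma}

\begin{proof}
Let $w_j$ be $n^{-1}$ times the squared Frobenius norm of
$C_j^{\bar t_j,t_{j+1}}(x_j)$. In \eqref{val}, the trace of a rung $\{a,b-1\}$
has modulus at most $n\sqrt{w_aw_{b-1}}$, and every other trace has modulus at
most $n$. By the Cauchy--Schwarz inequality,
$|\val(\Pi)|\le n^{\mathsf f-k}\sqrt{\Gamma\,\Gamma'}$, where
\[
\Gamma=\int\prod_c\psi(\Delta_c)\prod_{\text{chords }(a,b)}q_a
\prod_{\text{rungs }\{a,b-1\}}w_a\ d\mathsf m
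\]
and $\Gamma'$ is defined in the same way with $q_b$ and $w_{b-1}$.

To bound $\Gamma$, apply Lemma~\ref{comb} and integrate the labels of the
chords one at a time, starting from the chord opened last. When the chord $c$
opened at $a$ is treated, the point $y=(x_{a-1},t_a)$ does not depend on $f_c$.
There are two cases.

If $a$ is the last opening position of a ladder $\lambda$, the remaining factor
that depends on $f_c$ is $q_a$, or $q_a\chi(x_a-u_\lambda)$ if
$\lambda\in\mathcal H$. By \eqref{adm}, its integral is at most $\Lambda$, or
$\beta\Lambda$ respectively.

Otherwise this factor is $q_aw_a$, and we sum at the same time over the
orientation $t_{a+1}$ of the next chord. By \eqref{ward},
$\sum_{t_{a+1}}w_a=(d\,\Re\tr M)(x_a,\bar t_a)$. The integral is therefore
exactly $(P\,\Re\tr M)(y)/d(y)=\Re\hS(y)$, which is at most $\theta$.

The orientation of the first chord of each ladder contributes a factor $2$.
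Hence
\[
\Gamma\le(2\Lambda)^m\theta^{k-m}\beta^h=(2\Theta)^m\theta^k\beta^h.
\]
Reading the word from right to left exchanges openings and closings. Since
\eqref{ward} controls column sums as well as row sums, $\Gamma'$ obeys the same
bound, with $h$ given by Lemma~\ref{comb} for the reflected pairing. The bounds
on $\mathsf f-k$ and $h$ now give both assertions.
\end{proof}

\begin{lemma}\label{sums}
Let $k\ge1$ satisfy $8k\Theta\eps\le1$, and let $D$ be a continuous symbol with
$\|D\|\le1$. Then
\[
|\tau(DU_{2k})|\le\theta^k\min\bigl(n\eps,\ 3(4k\Theta)^{11}\beta^2/n\bigr),
\qquad \|U_k\|_2^2\le n\theta^k\eps^{-2}.
\]
\end{lemma}

\begin{proof}
Up to sign, $\tau(DU_{2k})$ is the sum of $\val(\Pi)$ over the admissible
pairings of a word with $\delta=0$ and $C_0=\hM D$. The same is true of
$\tau(U_k^*U_k)$, with $\delta=1$ and marked corners $C_0=\hM\hM^*$ and
$C_k=1$. A pairing is determined by the sizes of its ladders and by the pairing
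obtained when each ladder is collapsed to one chord. So at most
$\binom{k-1}{m-1}(2m-1)!!\le(2k)^m$ pairings have $m$ ladders.

Put $y=4k\Theta$, so that $y\ge4$ and $y\eps\le1/2$. The claims follow from
Lemma~\ref{diag}, from $\sum_{m\ge1}(y\eps)^m\le1$, and from
\[
\frac{\beta^2}n\sum_{m\le10}y^m+n\sum_{m\ge11}y^m\eps^{m+1}
\le y^{11}\Bigl(\frac{\beta^2}n+2n\eps^{12}\Bigr)\le3y^{11}\frac{\beta^2}n .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
In \eqref{expand}, take $K=10+2\lceil15\,\Theta\log(1/\eps)\rceil$. Condition
\eqref{small} gives $8K\Theta\eps\le1$ and $\Theta^2\eps\le1$. Since
$\theta\le e^{-1/\Theta}$, Lemma~\ref{sums} and \eqref{basic} yield
\[
\|R_s\|_2\le\Theta^2\sqrt n\,\eps^{-1}\theta^{(K-1)/2}
\le\sqrt n\,\theta^4\eps^{13}.
\]
Note that $n\eps^{12}\le\mathcal E$. Also $\eps\sum_k\theta^k\le1/\Theta$ and
$\sum_kk^{11}\theta^k\le C\Theta^{12}$, so Lemma~\ref{sums} gives
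\begin{equation}\label{total}
\sum_{k=1}^{K/2}|\tau(DU_{2k})|\le C\mathcal E\qquad\text{if }\|D\|\le1.
\end{equation}
Terms of odd degree in $\hX$ have zero trace. The first assertion follows from
\eqref{expand} with $s=1$ and from \eqref{total} with $D=(B/d)\hM$.

Now let $Z>0$, so that $0\le\hS\le\theta$. Put
$F_s=F(Z+(1-s)\Sigma,\sA+\sqrt s\,\sX)$. By \eqref{dF},
\[
\frac{dF_s}{ds}=\Re\,\tau\Bigl(\Bigl(\frac{\imath\hX}{2\sqrt s}-\hS\Bigr)
\hG_s\Bigr).
\]
Insert \eqref{expand}, use
$\imath\hX\hM U_{2k-1}=\hS\hM U_{2k-2}-U_{2k}$, and integrate over $[0,1]$.
This gives
\[
F_1-F_0=-\sum_{k=1}^{K/2}\frac1{2k}\Re\bigl[\tau(U_{2k})
+\tau(\hS\hM U_{2k-2})\bigr]+O(n\theta^4\eps^{12}).
\]
Since $\tau(U_2)=0$, the term $k=1$ equals $-\frac12\tau(\Sigma M)$. Thus
\begin{equation}\label{series}
F(Z,\sH)-\cF(Z)=-\sum_{k=2}^{K/2}\frac1{2k}\Re\bigl[\tau(U_{2k})
+\tau(\hS\hM U_{2k-2})\bigr]+O(n\theta^4\eps^{12}),
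\end{equation}
with an absolute implied constant. We conclude by \eqref{total}.
\end{proof}

\subsection{End of the proofs of Theorems~\ref{st} and~\ref{main}}

We first need a crude bound for the case where \eqref{small} fails. By
\eqref{dF}, the derivative of $\zeta\mapsto F(\zeta,\sH)$ lies in
$[0,2n/\zeta]$, and the same holds with $\sA$ in place of $\sH$. Using
\eqref{lip} at $\zeta=\sqrt{1+\rho}$, we get
\begin{equation}\label{crude0}
|I-F(1,\sA)|\le2n+n\log(1+\rho).
\end{equation}
For $j\ge1$, consider the \emph{enlarged channel} with $jN$ and $jT$ antennas,
deterministic part $A\otimes1_j$ and the same $\nu_\ell$. Let $I_j$ be its
mutual information. The quantities $\rho$, $\kappa$, $P$ and $d$ are unchanged,
while $n$ and $\cF(Z)$ are multiplied by $j$. Condition \eqref{small} holds for
large $j$, so Proposition~\ref{key} gives
\begin{equation}\label{blow}
I_j/j\xrightarrow[j\to\infty]{}N\cI .
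\end{equation}
Hence $N\cI$ also satisfies \eqref{crude0}, and
\begin{equation}\label{crude}
|I-N\cI|\le Cn\log(2+\rho).
\end{equation}

For Theorem~\ref{main}, take $Z=1$, $\Lambda=\rho$ and $\beta=\kappa$. If
\eqref{small} holds, Proposition~\ref{key} applies. If it fails, the inequality
$\eps\log(e/\eps)\le C\eps^{48/49}$ shows that
\begin{equation}\label{fail}
\kappa^2/n^2\ge\eps^{12}\ge c\,\Theta^{-49/2},
\end{equation}
and the theorem follows from \eqref{crude}.

For Theorem~\ref{st}, take $Z=\zeta$, $\Lambda=\rho/\eta^2$, $\beta=\kappa$ and
$B=\diag(\eta1_N,0)$. The upper left block of $G$ is $\zeta Q(z)$, so
$\tau(B(G-M))=N\eta\zeta(\bs m(z)-\bs p(z))$. If \eqref{small} holds, apply
Proposition~\ref{key}. Otherwise combine $|\tau(B(G-M))|\le2n$ with
\eqref{fail}. \qed

\subsection{Proof of Theorem~\ref{snr}}

We raise the noise level, by an amount that depends on the frequency, until
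\eqref{adm} holds with a value of $\Lambda$ independent of $\rho$. Take
$\beta=1$ and $\Theta=n^{1/6}(480\log2n)^{-1/2}$, so that \eqref{small} holds.
If $\Theta<2$, then $n$ is bounded and \eqref{crude} suffices. We therefore
assume $\Lambda=\Theta-1\ge1$.

Apply the theorem of \cite{hrs} in the direct sum of the algebra of symbols and
the algebra of weights, with $V=(1+\imath\sA,1)$ and
$\mathcal S[B,v]=(w,w)$, where $w=P(\tr B+v/\Lambda)$. We obtain a symbol $M$
and a weight $d$ such that
\[
M=(d+\imath\sA)^{-1},\qquad d=1+E+P\tr M,\qquad E=\Lambda^{-1}P(1/d).
\]
As before, the iteration shows that $d$ is real and at least $1$. Thus $M$
solves \eqref{mde} for $Z=1+E$, condition \eqref{adm} holds, and
$1\le Z\le1+\rho$. The symmetry of $P$ gives
\[
\tau(EM)=\frac n\Lambda\langle P(1/d),\tr M\rangle
=\frac n\Lambda\langle1/d,P\tr M\rangle\le\frac{2n}\Lambda .
\]
Since $0\le E\le d$, Proposition~\ref{key} now yields
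\begin{equation}\label{reg}
\tau(EG)\le Cn/\Theta,\qquad|F(Z,\sH)-\cF(Z)|\le Cn/\Theta .
\end{equation}

It remains to remove the added noise. For $t\in[0,1]$, put $Z_t=1+tE$. Then
$b_tZ\le Z_t\le Z$ with $b_t=\max(t,1/(1+\rho))$. If $Z_t'$ and $Z_t''$ are the
two blocks of $Z_t$, the diagonal blocks of $(Z_t+\imath\sH)^{-1}$ are
\[
\bigl(Z_t'+H(Z_t'')^{-1}H^*\bigr)^{-1}\quad\text{and}\quad
\bigl(Z_t''+H^*(Z_t')^{-1}H\bigr)^{-1}.
\]
They are positive, and at most $1/b_t$ times their values at $t=1$. By
\eqref{dF},
\[
0\le F(Z,\sH)-I\le\tau(EG)\int_0^1\frac{dt}{b_t}
=\tau(EG)\bigl(1+\log(1+\rho)\bigr).
\]
Together with \eqref{reg}, this gives
$|I-\cF(Z)|\le Cn\Theta^{-1}\log(2+\rho)$.

The argument applies to each enlarged channel with the same $\Lambda$ and $Z$,
because \eqref{small} remains true when $n$ increases. So $|I_j/j-\cF(Z)|$
obeys the same bound, and by \eqref{blow} so does $|N\cI-\cF(Z)|$. The triangle
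inequality completes the proof. \qed

\section{Proofs of Theorem~\ref{sharp} and Proposition~\ref{nongauss}}
\label{lower}

\subsection{Proof of Theorem~\ref{sharp}-i)}

Here $\psi(u)=\bigl(\sin(\pi(L+1)u)/((L+1)\sin\pi u)\bigr)^2$. Arguing as in
Section~\ref{examples}, we find $\chi(u)\le\min(1,((L+1)|u|)^{-2})$, hence
$\kappa\le4/(L+1)$. Take $Z=1$, $\Lambda=\rho\le1$ and $\beta=\kappa$. Since
$\eps^6\le4/(n(L+1))$, condition \eqref{small} holds when $n(L+1)$ is large
enough, and we can use \eqref{series}.

The weight $d$ is a constant in $[1,2]$, and $\hM=1$. The blocks $X$ and $X^*$
therefore alternate in each word, and a chord must join positions of opposite
parity. There is no such admissible pairing of $2$ or $4$ positions. For $6$
positions the only one is $(1,4)(2,5)(3,6)$. It has two faces and two possible
orientations, and \eqref{val} gives
\[
-\tau(U_6)=\frac{2\rho^3}{nd^6}\iint\psi(u)\psi(v)\psi(u+v)\,du\,dv
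=\frac{2\rho^3}{nd^6}\sum_\ell p_\ell^3 .
\]
By Lemma~\ref{sums} and $\hS\le\theta\le\rho$, the terms $k\ge4$ and the
remainder in \eqref{series} are $O(\rho^4\kappa^2/n)$. Thus
\[
I-N\cI=\frac{\rho^3}{3nd^6}\sum_\ell p_\ell^3+O(\rho^4\kappa^2/n).
\]
Since $\sum_\ell p_\ell^3\ge(2L+1)^{-2}\ge\kappa^2/64$, the claim follows for
small $\rho$. \qed

\subsection{Proof of Theorem~\ref{sharp}-ii)}

Delaying the deterministic part does not change $\bs A\bs A^*$ or
$\bs A^*\bs A$, so it does not change $\cI$. We construct a channel for which
it changes $I$ by a large amount. The mechanism is the gap between the
commutative and the noncommutative rank of a linear matrix \cite{fr}.

Take a single random tap, with
$\nu_0=\frac\rho2(\delta_{1/8}+\delta_{3/8})$. Then
$X_0(k)=\ee(-k/8)X'+\ee(-3k/8)X''$, where $X'$ and $X''$ have independent
$\mathcal{CN}(0,s^2)$ entries and $s^2=\rho/(2n)\ge1$. Let $b>0$. On
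$[j/8,(j+1)/8)$, let $a(f)$ equal $0$ for $j=0,4$, equal $s$ for $j=1,3$, and
equal $b$ for the other $j$. For $r\in\{0,2\}$, let $\sH_r$ have the
deterministic part
\[
\bs A_r(f)=\ee(rf)\diag(a(f),b,\dots,b).
\]

In the frequency domain, $H$ decomposes into matrices $H_x$, $0\le x<1/8$, with
$n\times n$ blocks indexed by $\ZZ/8\ZZ$. The blocks $(j,j)$, $(j+1,j)$ and
$(j+3,j)$ are $\bs A_r(x+j/8)$, $X'$ and $X''$, the others vanish, and
\[
F(1,\sH_r)=\int_0^{1/8}\EE\log\det(1+H_xH_x^*)\,dx .
\]
The determinant is the sum of the squared moduli of all minors of $H_x$. As
$b\to\infty$, it is therefore equivalent to $b^{2(8n-4)}\det(1+BB^*)$, where
$B$ is the submatrix on the first antenna and on $j=0,1,3,4$:
\[
B=s\begin{bmatrix}0&0&0&0\\g_1&\omega&0&0\\g_2&0&\pm\omega&0\\0&g_2&g_1&0
\end{bmatrix}.
\]
Here $g_1,g_2$ are independent $\mathcal{CN}(0,1)$ variables, $|\omega|=1$, and
the sign is $+$ for $r=0$ and $-$ for $r=2$. The limit passes through the
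expectation and the integral by dominated convergence, because the matrix
version of \eqref{lip} bounds the effect of $X'$ and $X''$ uniformly in $b$.

The only $3\times3$ minor of $B$ that can be nonzero equals
$-s^3g_1g_2(\omega\pm\omega)$. For $r=0$, this gives
\[
\EE\log\det(1+BB^*)\ge3\log s^2+\log4+2\,\EE\log|g_1|^2\ge3\log s^2 .
\]
For $r=2$, the rank of $B$ is at most $2$ and $\EE\Tr BB^*=6s^2$. Jensen's
inequality then gives $\EE\log\det(1+BB^*)\le2\log(4s^2)$. Hence
\[
\lim_{b\to\infty}\bigl(F(1,\sH_0)-F(1,\sH_2)\bigr)\ge\frac18\log\frac{\rho}{32n}.
\]

Fix a large $b$. Replace $a$ by a trigonometric polynomial close to it in
$L^2$. Then replace $\nu_0$ by its convolution with a Fej\'er kernel of high
order. The first step changes $F(1,\sH_r)$ arbitrarily little, by \eqref{lip}.
So does the second, by \eqref{window}, since the expectation over a fixed
window is continuous in the covariance. We obtain two channels of the required
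form, with the same $\cI$, whose mutual informations differ by at least
$\frac18\log(\rho/n)-2$. One of them satisfies the claim. \qed

\subsection{Proof of Proposition~\ref{nongauss}}

We use Lindeberg's method, as in \cite{chat}, replacing one whole process
$X_{\ell,p,q}$ at a time by its Gaussian counterpart. Write
$\sH=\sH'+\mathsf V$, where $\mathsf V$ carries this process and is independent
of $\sH'$. Then $\|\mathsf V\|_r^r=2\,\EE|X_{\ell,p,q}(0)|^r$, which we may
assume finite. By \eqref{dF}, for $1\le j\le r$ the $j$th derivative of
$t\mapsto F(1,\sH'+t\mathsf V)$ is
\[
-(j-1)!\,\Re\,\tau\Bigl(\bigl(-\imath\mathsf V
(1+\imath\sH'+\imath t\mathsf V)^{-1}\bigr)^j\Bigr),
\]
and its modulus is at most $(j-1)!\|\mathsf V\|_j^j$. At $t=0$, independence
shows that the first two derivatives depend on the process only through its
first and second moments, and that the third vanishes in the symmetric case.
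The $r$th absolute moment of the Gaussian counterpart is at most
$C\,\EE|X_{\ell,p,q}(0)|^r$. By Taylor's formula, each replacement changes $I$
by at most $C\,\EE|X_{\ell,p,q}(0)|^r$. Summing over $(\ell,p,q)$ gives the
result. \qed

\appendix

\section{Proof of Lemma~\ref{comb}}\label{anx}

Collapse each ladder to one chord by deleting the corners of the rungs. The
result, still denoted by $\Pi$, is an admissible pairing of $2m$ positions with
no rungs and with $\mathsf f'=\mathsf f-(k-m)$ faces. The remaining corners keep
their frequencies. By \eqref{Delta}, all the chords of a ladder have the same
$\Delta$, and it is given by \eqref{Delta} in the collapsed pairing.

\paragraph{Faces.}
A face with no marked corner has at least three corners. So
$2m\ge3\mathsf f'-2(1+\delta)$, which is the first claim. If $\delta=0$, then
$\Pi$ has a crossing, since every noncrossing pairing contains a chord
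$(j,j+1)$ with $1\le j<2m$. By Euler's formula, $\mathsf f'=m+1-2g$, and the
genus $g$ vanishes only for noncrossing pairings \cite[Lecture~22]{ns}. Hence
$\mathsf f-k\le-1$.

\paragraph{Tests.}
Call a \emph{test} for the chord opened at $a$ an inequality
$\prod_{c\in S}\psi(\Delta_c)\le\chi(x_a-u)$, where $S$ is a set of chords and
$u$ is determined by $x_0$ and by the chords opened before $a$. Let $h$ be the
largest number of tests for distinct chords with disjoint sets $S$. Since
$\psi\le1$, it suffices to bound $h$ from below.

Call a corner $j\in\{1,\dots,2m-1\}$ a peak if $j$ opens a chord and $j+1$
closes one, a valley if $j$ closes and $j+1$ opens, and a descent if both
close. If there are $p$ peaks, then there are $p-1$ valleys and $m-p$ descents.

At an unmarked peak $j$, the chord $c$ closed at $j+1$ was opened at some
$a<j$, and $\psi(\Delta_c)\le\chi(x_j-x_a)$. This is a test for the chord
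opened at $j$. Different peaks involve different chords $c$, so
\begin{equation}\label{h1}
h\ge p-\delta .
\end{equation}

At a descent $b$, let $c=(a,b)$ and $c'=(a',b+1)$. Then $\Delta_c=x_b-x_{a-1}$
and $\Delta_{c'}=x_b-x_{a'}$, so
\[
\psi(\Delta_c)\psi(\Delta_{c'})\le\chi(x_{a'}-x_{a-1}).
\]
If $a'>a-1$, this is a test for the chord opened at $a'$. If $a'<a-1$, it is a
test for the chord opened at $a-1$, unless corner $a-1$ is a valley. This
exception concerns at most $p-1$ descents. If $a'=a-1$, then $\{a-1,b\}$ is a
face. It is not a rung, so it contains a marked corner other than $0$, and this
concerns at most $\delta$ descents. Thus at least $m-2p+1-\delta$ descents give
tests. Keeping those whose index $b$ has the more frequent parity makes the
sets $\{c,c'\}$ disjoint. Each chord is tested at most twice, once with its
opening position as $a'$ and once as $a-1$. Therefore
\begin{equation}\label{h2}
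4h\ge m-2p+1-\delta .
\end{equation}
Adding twice \eqref{h1} to \eqref{h2} gives $6h\ge m+1-3\delta$.

Finally, let $\delta=0$. For any chord $c$, the quantity $\Delta_c$ is a sum,
with coefficients $\pm1$, of the increments $x_a-x_{a-1}$ of the chords $(a,b)$
that cross $c$. So $\psi(\Delta_c)\le\chi(\Delta_c)$ is a test for the last
opened of these chords, if there is one. Among the chords that take part in a
crossing, let $c$ be the one opened last, and let $c'$ cross $c$. Then
$\Delta_{c'}$ gives a test for $c$, while $\Delta_c$ gives a test for a chord
other than $c$. Hence $h\ge2$. \qed

\end{document}
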